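# The optimal distortion of $\ell_p^n$ in $\ell_r^{n+k}$, and very tight embeddings of all subspaces of $L_r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $0<r<p<2$ and $1\le k\le n$, we determine the least distortion of a linear embedding of $\ell_p^n$ into $\ell_r^{n+k}$, up to constants depending on $p$ and $r$. This extends a theorem of Friedland and Guédon to $r>1$, where a different exponent appears, and shows that their logarithm is necessary for $r\le1$. We also prove that every $n$-dimensional subspace of $L_r$, $0<r<2$, embeds into $\ell_r^{(1+\eta)n}$ with distortion polynomial in $1/\eta$. For $1<r<2$ the bound is $C_r/\eta$.

## 1. Introduction

Scalars are real. We write $|x|_p$ for the $\ell_p$ (quasi-)norm, $B_p^n$ for its unit ball, $x_I$ for the restriction of $x$ to $I$, and $p'$ for the exponent conjugate to $p$. Let $c(X,Y)$ be the infimum of $\|T\|\|T^{-1}\|$ over linear embeddings $T:X\to Y$. Throughout,
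$$1\le k\le n,\qquad \eta=k/n,\qquad \lambda=n/k .$$
Positive constants $c,C,\dots$ depend only on $p$ and $r$. Numbered constants are fixed within a section.

### Previous results

Johnson and Schechtman [11] embedded $\ell_p^n$ into $\ell_r^{Cn}$ with bounded distortion for $0<r<p<2$, $r\le1$. Target dimension $(1+\eta)n$ was studied in [13, 12, 8, 9]. The best results I know of are the following.

* **Friedland and Guédon [9, Theorem 2].** If $0<r<p<2$ and $r\le1$, then
$$c(\ell_p^n,\ell_r^{n+k})\le C\big(\lambda\log(e\lambda)\big)^{1/r-1/p}.\tag{1}$$
They note that the case $k=1$ shows the exponent cannot be lowered. They do not decide whether the logarithm is needed.

* **Johnson and Schechtman [12].** If $1\le r<p<2$, every $n$-dimensional subspace of $L_p$ embeds into $\ell_r^{(1+\eta)n}$ with distortion depending only on $p,r,\eta$. The proof deletes coordinates repeatedly, using [4]. To my knowledge it gives no polynomial bound in $1/\eta$.

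* **Reis and Rothvoss [15] for $r=1$; Dai and Kosov [5] for $0<r\le2$.** Every $n$-dimensional $X\subset L_r$ satisfies
$$c(X,\ell_r^N)\le2\quad\text{for some }N\le C_rn.\tag{2}$$

### New results

Define
$$M_r(\lambda)=\begin{cases}\lambda\log(e\lambda),&0<r\le1,\\ \lambda^{r/(2-r)},&1<r<2.\end{cases}$$

**Theorem 1.** *For $0<r<p<2$ and all $1\le k\le n$,*
$$c\,\min\{n,M_r(n/k)\}^{\frac1r-\frac1p}\ \le\ c(\ell_p^n,\ell_r^{n+k})\ \le\ C\,\min\{n,M_r(n/k)\}^{\frac1r-\frac1p}.$$
*The lower bound holds for every $n$-dimensional subspace of $L_p$ in place of $\ell_p^n$, and also for $p=2$.*

The main new part is the upper bound for $1<r<p<2$. As in [9], it is attained by an explicit random matrix.

The second theorem concerns arbitrary subspaces. Define
$$\omega_r(\lambda)=\begin{cases}\lambda,&1<r\le2,\\ \lambda\log^{3/2}(e\lambda),&r=1,\\ \lambda^{1/r}\log^{1/r-1/2}(e\lambda),&0<r<1.\end{cases}$$

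**Theorem 2.** *Let $0<r\le2$, let $X\subset\mathbb R^N$ be any $n$-dimensional subspace, and let $1\le k\le n$. There is $S\subset[N]$ with $|S|\le n+k$ such that*
$$|x_S|_r\le|x|_r\le C_r\,(N/n)^{1/r}\,\omega_r(n/k)\,|x_S|_r\qquad(x\in X).$$

The case $r=2$ is known from the Batson–Spielman–Srivastava method [2, 1]. In Section 5 we show that the dependence on $n/k$ is optimal for $1<r\le2$, and optimal up to logarithms for $r\le1$. Combining Theorem 2 with (2) gives the following.

**Corollary 3.** *For $0<r<2$, every $n$-dimensional subspace $X$ of $L_r$ satisfies*
$$c(X,\ell_r^{n+k})\le C_r\,\omega_r(n/k).$$

This covers all $n$-dimensional subspaces of $L_p$, $r\le p\le2$, because $L_p$ embeds isometrically into $L_r$. The preprints [5, 15] are used only for this corollary.

I do not know whether Corollary 3 is optimal when arbitrary linear embeddings are allowed. For fixed $\eta$ and large $n$, it exceeds the lower bound of Theorem 1 for $X=\ell_2^n$ by a factor $C\eta^{-1/2}$, with one further logarithm when $r=1$.

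## 2. The upper bound in Theorem 1

Put $1/q=1/r-1/p$. The identity $\ell_p^n\to\ell_r^n$ has distortion $n^{1/q}$. Together with (1), this settles $r\le1$. In the rest of this section, $1<r<p<2$.

We use the shape (identity, random block) from [9], and a truncated version of Pisier's random series [14]. The block decomposition of [9] is replaced by a direct estimate of the norm of the random block. The truncation makes that norm match the norm of the identity block.

**Lemma 4.** *Let $(\zeta_\alpha)$ be finitely many independent random variables in $[-1,1]$. Let $V$ be a nonempty set of vectors whose decreasing rearrangements satisfy $v_j^*\le aj^{-1/p}$. Put $Z=\sup_{v\in V}\sum_\alpha v_\alpha\zeta_\alpha$. Then, for $u\ge1$,*
$$\mathbb P\big(Z>\mathbb EZ+Cau^{1/p'}\big)\le e^{-u}.$$

*Proof.* Delete the $\lceil u\rceil$ largest coordinates of each $v$, and let $Z'$ be the resulting supremum. Since $p>1$, we have $|Z-Z'|\le Cau^{1/p'}$. Since $p<2$, $Z'$ is a convex function of $\zeta$ with Euclidean Lipschitz constant at most $\sigma=Cau^{1/2-1/p}$. The convex concentration inequality [3, Theorem 6.10] gives $\mathbb P(Z'>\mathbb EZ'+t)\le e^{-t^2/(8\sigma^2)}$. Take $t=\sigma\sqrt{8u}$. ∎

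### The construction

Put
$$\gamma=\frac r{2-r}>1,\qquad s=\lfloor c_0n\lambda^{-\gamma}\rfloor .$$
The constant $c_0\in(0,1)$ is chosen in Step 4. The constants in Steps 1–3 do not depend on it.

If $s=0$, then $n\le M_r(\lambda)/c_0$ and the identity suffices. So assume $1\le s\le c_0k$, and put $D=(n/s)^{1/q}$. Since $n/s\le\min\{n,2M_r(\lambda)/c_0\}$, it is enough to obtain distortion $CD$.

The inequality $(s/n)^{1/r-1/2}\le\lambda^{-1/2}$ can be written in either of the forms
$$n^{1/p'}s^{1/p-1/2}\le D\sqrt k,\qquad n^{1/r'}s^{1/p-1/2}\le s^{-1/q}\sqrt k.\tag{3}$$

Let $Y_{il}$, for $i\le n$ and $l\le k$, be independent and uniform on $\{\pm e_1,\dots,\pm e_k\}$. Define
$$w_l=\min\{s,k/l\}^{1/p},\qquad Ax=\sum_{i=1}^n\sum_{l=1}^kx_iw_lY_{il},\qquad Tx=\big(s^{-1/q}x,\ k^{-1/r}Ax\big).$$
We show that, with probability at least $3/4$,
$$c|x|_p\le|Tx|_r\le CD|x|_p\qquad(x\in\mathbb R^n).\tag{4}$$

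Fix $y\in\{0,\pm1\}^k$ with $j\ge1$ nonzero coordinates. The variables $\zeta_{il}=\langle Y_{il},y\rangle$ are independent and symmetric. They take values in $\{0,\pm1\}$ and are nonzero with probability $j/k$. For $b\in\{2,p',r'\}$,
$$\sum_lw_l^b\le\int_0^\infty\min\{s,k/t\}^{b/p}\,dt\le Cks^{b/p-1}.$$
Apply Rosenthal's inequality to each coordinate $(A^{\mathsf T}y)_i=\sum_lw_l\zeta_{il}$. Since $b\ge2$ and $j,s\le k$, we get
$$\mathbb E|A^{\mathsf T}y|_b\le Cn^{1/b}s^{1/p}\Big[(j/s)^{1/2}+(j/s)^{1/b}\Big]\le Cn^{1/b}s^{1/p-1/2}\sqrt k\,(j/k)^{1/b}.\tag{5}$$

If $|x|_p\le1$, then
$$\#\{(i,l):|x_i|w_l\ge t\}\le\sum_ik|x_i|^pt^{-p}\le kt^{-p}.$$
Hence Lemma 4 applies, with $a=k^{1/p}$, to the supremum of $\langle Ax,y\rangle$ over any nonempty subset of $B_p^n$.

### Step 1: the norm of $T$

Use (3), (5) with $b=p'$, and Lemma 4 with $u=j\log(2ek/j)+3j$. There are at most $(2ek/j)^j$ vectors $y$ with $j$ nonzero coordinates. So, outside an event of probability at most $\sum_{j\ge1}e^{-3j}<0.06$, for all $j$ and all such $y$,
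$$|A^{\mathsf T}y|_{p'}\le CDk\,(j/k)^{1/p'}\log(2ek/j).$$
Given $|x|_p=1$, let $y$ carry the signs of the $j$ largest coordinates of $Ax$. This gives
$$(Ax)_j^*\le CD\,(k/j)^{1/p}\log(2ek/j).$$
Since $r<p$, summing $r$-th powers gives $|Ax|_r\le CDk^{1/r}$. Also $s^{-1/q}|x|_r\le D$ by Hölder's inequality. This proves the right side of (4).

### Step 2: a bound for error terms

Put $\|z\|=\max\{|z|_p,\ s^{-1/q}|z|_r\}$. For $y\in\{\pm1\}^k$, (3) and (5) give
$$\mathbb E\sup_{\|z\|\le1}\langle Az,y\rangle\le s^{1/q}\,\mathbb E|A^{\mathsf T}y|_{r'}\le Ck.$$
Apply Lemma 4 with $u=4k$ and take a union bound over $y$. Outside an event of probability at most $2^ke^{-4k}<0.04$,
$$|Az|_1\le C_1k\|z\|\qquad(z\in\mathbb R^n).\tag{6}$$

### Step 3: one sparse vector

Fix $x$ with $|x|_p=1$ and at most $s$ nonzero coordinates. We claim that
$$\mathbb P(|Ax|_1<k/64)\le2e^{-c_1k}.\tag{7}$$

The indices with $|x_i|^p\ge1/(2s)$ carry at least half of $|x|_p^p$. For such an index, $|x_i|w_l\ge1/2$ whenever $l\le\min\{k,2k|x_i|^p\}$. Since $2k|x_i|^p\ge1$, there are at least $k|x_i|^p$ such $l$. So at least $\lceil k/2\rceil$ pairs $(i,l)$ satisfy $|x_i|w_l\ge1/2$.

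Reveal the positions of $Y_{il}$ for $\lceil k/2\rceil$ of these pairs, one at a time. Each position is new with conditional probability at least $1/2$. Thus at least $k/8$ distinct positions occur, with probability at least $1-e^{-ck}$.

Now condition on the positions of all the $Y_{il}$. The coordinates of $Ax$ are then independent Rademacher sums. At each of the positions just found, the sum has modulus at least $1/2$ with probability at least $1/2$. By Hoeffding's inequality, at least $k/32$ of them do so, with probability at least $1-e^{-ck}$. This proves (7).

### Step 4: all vectors

Let $\varepsilon=\min\{1/2,\,1/(384C_1)\}$. For every $I\subset[n]$ with $|I|=s$, take an $\varepsilon$-net of the $\ell_p$ unit sphere of $\mathbb R^I$ with at most $(3/\varepsilon)^s$ points. Since $\gamma>1$, the union $\mathcal N$ of these nets satisfies
$$\log|\mathcal N|\le s\log\frac{3en}{\varepsilon s}\le Cn(s/n)^{1/\gamma}\le Cc_0^{1/\gamma}k.$$
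Recall that $k\ge1/c_0$. For $c_0$ small enough, (7) therefore shows that $|Ax_0|_1\ge k/64$ for all $x_0\in\mathcal N$, with probability at least $0.9$. Assume this and (6).

Let $|x|_p=1$. If $s^{-1/q}|x|_r\ge\varepsilon$, then $|Tx|_r\ge\varepsilon$. Otherwise, let $I$ index the $s$ largest coordinates of $x$. Then
$$|x_{I^c}|_p\le\big(s^{-1/r}|x|_r\big)^{1-r/p}|x|_r^{r/p}=s^{-1/q}|x|_r<\varepsilon,$$
so $\|x_{I^c}\|\le\varepsilon$. Some $x_0\in\mathcal N$ supported on $I$ has $|x_I-x_0|_p\le2\varepsilon$. On $\mathbb R^I$ we have $\|\cdot\|=|\cdot|_p$, so $\|x-x_0\|\le3\varepsilon$. By (6),
$$|Tx|_r\ge k^{-1/r}|Ax|_r\ge k^{-1}|Ax|_1\ge\tfrac1{64}-3\varepsilon C_1\ge\tfrac1{128}.$$
This proves (4). ∎

## 3. The lower bound in Theorem 1

The next lemma adapts standard lower-bound arguments for Gelfand widths; for $r\le1$ see [7]. The closely related problem of finding copies of $\ell_r^m$ in subspaces of small codimension, for $r\ge1$, is studied in [10].

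**Lemma 5.** *Let $0<r<2$. There are $C_1,\lambda_0,c$ with the following property. Suppose $\lambda\ge\lambda_0$, and put $h=\lceil n/2\rceil$ and $s=\lceil C_1n/M_r(\lambda)\rceil$. Then every subspace $Y\subset\mathbb R^h$ of codimension at most $k$ contains a vector $y$ with $|y|_r=1$ and $|y_I|_r\ge c$ for some $|I|\le2s$.*

*Proof.* We choose $C_1$ first and then $\lambda_0$. Since $n\ge\lambda\ge\lambda_0$, we may assume $s<h$.

*Case $r>1$.* Let $P$ be the orthogonal projection onto $Y^\perp$. Its trace is at most $k$, so some $I$ with $|I|=s$ has $\sum_{i\in I}P_{ii}\le sk/h$. Averaging over signs gives $v=\sum_{i\in I}\pm e_i$ with $|Pv|_2^2\le2s/\lambda$. For $C_1$ large,
$$|Pv|_r\le n^{1/r-1/2}\sqrt{2s/\lambda}=\sqrt2\,s^{1/r}\Big(\frac n{sM_r(\lambda)}\Big)^{1/r-1/2}\le\tfrac12s^{1/r}.$$
Then $y=v-Pv\in Y$ has $|y_I|_r\ge\frac12s^{1/r}$ and $|y|_r\le\frac32s^{1/r}$. Normalize it.

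*Case $r\le1$.* Take $C_1=10/r$. For $\lambda_0$ large, $s\le k$ and $h/(4s)\ge\lambda/8\ge\sqrt{e\lambda}$. The packing lemma in [7] provides at least $(h/4s)^{s/2}$ subsets of $[h]$ of size $s$ with pairwise intersections smaller than $s/2$. Here
$$(h/4s)^{s/2}\ge e^{C_1k/4}>9^{k/r}.$$
For these sets $J$, the unit vectors $v_J=s^{-1/r}\mathbf 1_J$ satisfy $1\le|v_J-v_{J'}|_r^r\le2$ when $J\ne J'$.

The quotient $\ell_r^h/Y$ is $r$-normed and has dimension at most $k$. By volume comparison, its unit ball contains at most $9^{k/r}$ points whose mutual distances have $r$-th power at least $1/4$. So there are $J\ne J'$ and $z$ with $|z|_r^r<1/4$ such that $y=v_J-v_{J'}+z\in Y$. Then $|y_{J\cup J'}|_r^r\ge3/4$ and $|y|_r^r\le9/4$. Normalize it. ∎

Now let $r<p\le2$, and let $Y\subset\ell_r^{n+k}$ be $n$-dimensional and $D$-isomorphic to a subspace of $L_p$. Since $D\ge1$, we may assume $\lambda\ge\lambda_0$.

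We construct unit vectors $y_j\in Y$ and disjoint sets $I_j$ with $|I_j|\le2s$ and $|(y_j)_{I_j}|_r\ge c$. As long as the sets found so far cover at most $n/2$ coordinates, choose $h$ other coordinates. The vectors of $Y$ supported on them form a subspace of codimension at most $k$ in $\mathbb R^h$, and Lemma 5 gives the next vector. We obtain $m$ vectors, where
$$m\ge n/(4s)\ge c\min\{n,M_r(\lambda)\}.$$

For independent signs $\epsilon_j$ and scalars $a_j$,
$$\mathbb E\Big|\sum\epsilon_ja_j\Big|^r\ge\tfrac12\max_j|a_j|^r,\qquad\mathbb E\Big|\sum\epsilon_ja_j\Big|^p\le\sum|a_j|^p.$$
Use the first inequality coordinatewise in $\ell_r^{n+k}$ and the second pointwise in $L_p$. This gives
$$cm^{1/r}\le\Big(\mathbb E\Big|\sum\epsilon_jy_j\Big|_r^r\Big)^{1/r}\le\Big(\mathbb E\Big|\sum\epsilon_jy_j\Big|_r^p\Big)^{1/p}\le Dm^{1/p}.$$
Thus $D\ge cm^{1/r-1/p}$, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

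We start with $n$ coordinates of maximal determinant. An entropy estimate shows that a few additional random coordinates control the median of $|x_i|$ on any prescribed set $W$. Stable variables turn this into an $\ell_r$ bound on a fixed fraction of $W$. We then repeat on the rest of $W$.

### 4.1. Matrices with bounded minors

Call a matrix *minor-bounded* if all its square minors, of all sizes, have modulus at most $1$. Selecting rows, with repetitions allowed, preserves this property.

Let $F$ be an $N\times n$ matrix with range $X$. Choose a set $S_0$ of $n$ rows maximizing $|\det F_{S_0}|$, and put $E=FF_{S_0}^{-1}$. Then
$$x=Ex_{S_0}\qquad(x\in X),$$
and all $n\times n$ minors of $E$ have modulus at most $1$. The rows indexed by $S_0$ form the identity matrix. By appending suitable ones among them, any smaller minor becomes, up to sign, the determinant of $n$ rows of $E$. Hence $E$ is minor-bounded.

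For $K\subset\mathbb R^m$, let $\operatorname{cov}(K,\tau)$ be the least number of translates of $[-\tau,\tau]^m$ that cover $K$.

**Lemma 6.** *Let $G$ be a minor-bounded $m\times n$ matrix, let $2\le b<\infty$, and let $t=b'$. With an absolute constant $C$, for all $\tau>0$,*
$$\log\operatorname{cov}(GB_t^n,\tau)\le C\big(m\sqrt b\,n^{1/b}/\tau\big)^{1/2}.$$

*Proof.* Let $G_I$ consist of $j\ge1$ rows of $G$. We first show that
$$\operatorname{vol}_j(G_IB_t^n)\le(\beta/j)^j,\qquad\beta=C\sqrt b\,n^{1/b}.\tag{8}$$
We may assume that $G_I$ has rank $j$. Let $u_1,\dots,u_n$ be its columns. As in the John and Kiefer–Wolfowitz theorems, maximize the determinant of $H=\sum w_iu_iu_i^{\mathsf T}$ over $w_i\ge0$ with $\sum w_i=j$. Differentiating $\log\det((1-\varepsilon)H+\varepsilon ju_iu_i^{\mathsf T})$ at $\varepsilon=0$ gives $u_i^{\mathsf T}H^{-1}u_i\le1$. So the columns of $\Gamma=H^{-1/2}G_I$ have Euclidean norm at most $1$.

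By the Cauchy–Binet formula and the bound on minors,
$$\det H\le\sum_{|J|=j}\prod_{i\in J}w_i\le j^j/j!\le e^j.$$
Let $g$ be a standard Gaussian vector in $\mathbb R^j$. Urysohn's inequality gives
$$\operatorname{vol}_j(G_IB_t^n)^{1/j}\le\sqrt e\,\operatorname{vol}_j(\Gamma B_t^n)^{1/j}\le\frac Cj\,\mathbb E|\Gamma^{\mathsf T}g|_b\le\frac{C\sqrt b\,n^{1/b}}j.$$
This is (8).

Adding the segment $[0,\tau e_i]$ to a compact convex set increases its volume by $\tau$ times the volume of its projection along $e_i$. Apply this to every coordinate, and consider a maximal $\tau$-separated subset of $GB_t^n$ in the sup norm. With the convention $\operatorname{vol}_0=1$, we obtain
$$\operatorname{cov}(GB_t^n,\tau)\le\frac{\operatorname{vol}_m(GB_t^n+[0,\tau]^m)}{\tau^m}=\sum_{I\subset[m]}\frac{\operatorname{vol}_{|I|}(G_IB_t^n)}{\tau^{|I|}}\le\sum_{j\ge0}\frac{(m\beta/\tau)^j}{(j!)^2}\le e^{2\sqrt{m\beta/\tau}}.\qquad∎$$

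### 4.2. A small set containing stable vectors

Let $\theta$ be a standard symmetric $r$-stable variable. It has no atom at $0$, and
$$\mathbb P(|\theta|\ge u)\le Cu^{-r}\qquad(u>0).\tag{9}$$
For independent copies $\theta_\nu$, the sum $\sum a_\nu\theta_\nu$ is distributed as $|a|_r\theta$.

**Lemma 7.** *There is $C_1$ with the following property. Let $1\le m\le n$ and $\tau=C_1n^{-1/r}\omega_r(n/m)$. There is a compact set $\mathcal A\subset\mathbb R^n$ such that:*

*(a) If each coordinate $Z_i$ of a random vector $Z$ is distributed as $\sigma_i\theta$, where $\sigma_i\ge0$ and $\sum\sigma_i^r\le1$, then $\mathbb P(Z\in\mathcal A)\ge0.9$. No independence is assumed.*

*(b) $\operatorname{cov}(G\mathcal A,\tau)\le e^{m/64}$ for every minor-bounded $2m\times n$ matrix $G$.*

*Proof.* We find a set $\mathcal A=\mathcal F+RB_t^n$ that satisfies (a), with $b=t'\ge2$ and
$$|\mathcal F|\le e^{m/128},\qquad R\sqrt b\,n^{1/b}\le Cm\,n^{-1/r}\omega_r(n/m).\tag{10}$$
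Lemma 6 then gives $\log\operatorname{cov}(G\mathcal A,\tau)\le m/128+Cm/\sqrt{C_1}$. This implies (b) for large $C_1$.

*Case $r>1$.* Take $t=(1+r)/2$ and $\mathcal F=\{0\}$. We have $\mathbb E|Z|_t^t\le C\sum\sigma_i^t\le Cn^{1-t/r}$. By Markov's inequality, $R=Cn^{1/t-1/r}$ gives (a). It also satisfies (10).

*Case $r\le1$.* Put
$$L=\log(en/m),\qquad b=2L,\qquad t=b',\qquad s=c_1m/L,\qquad h=s^{-1/r}.$$
Here $c_1$ is chosen below, and $s$ need not be an integer. Let $\kappa=L$ if $r=1$, and $\kappa=1$ if $r<1$. Then $1/(t-r)\le C\kappa$.

Round $Z/h$ coordinatewise towards zero to get $z\in\mathbb Z^n$, and write $Z=hz+v$. Then $|v_i|\le\min\{|Z_i|,h\}$. Integrating (9) gives
$$\mathbb E\sum_i|z_i|^{r/2}\le\sum_i\mathbb E\,|Z_i/h|^{r/2}\mathbf 1_{\{|Z_i|\ge h\}}\le C\sum_i(\sigma_i/h)^r\le Cs$$
and
$$\mathbb E|v|_t^t\le C\sum_i\sigma_i^r\int_0^hu^{t-1-r}\,du\le C\kappa h^ts.$$
So, for a constant $C_2$ independent of $c_1$, (a) holds with
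$$\mathcal F=\Big\{hz:\ z\in\mathbb Z^n,\ \sum|z_i|^{r/2}\le C_2s\Big\},\qquad R=C_2\kappa hs^{1/t}.$$

For every $\alpha\ge1$, with a constant $C_3\ge1$,
$$|\mathcal F|\le e^{\alpha C_2s}\Big(\sum_{j\in\mathbb Z}e^{-\alpha|j|^{r/2}}\Big)^n\le\exp\big(\alpha C_2s+C_3ne^{-\alpha}\big).$$
Take $\alpha=L+\log(256C_3)$, and then take $c_1$ small. Each term in the exponent is at most $m/256$.

Finally, $(n/s)^{1/b}=(Le^{L-1}/c_1)^{1/(2L)}\le C$. Hence
$$R\sqrt b\,n^{1/b}\le C\kappa\sqrt L\,s^{1-1/r}\le C\kappa L^{1/r-1/2}m^{1-1/r},$$
which completes (10). ∎

### 4.3. Controlling a fixed fraction of the coordinates

**Lemma 8.** *Let $1\le m\le n$, and let $W\subset[N]$ with $|W|\ge m$. There are $J,V\subset W$ with $|J|\le m$ and $|V|\ge|W|/16$ such that*
$$|x_V|_r^r\le C\,\frac{|W|}n\,\omega_r(n/m)^r\,|x_{S_0\cup J}|_r^r\qquad(x\in X).\tag{11}$$
*If $m<64$, one may take $J=\emptyset$.*

*Proof.* The entries of $E$ have modulus at most $1$, so
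$$|x_i|^r\le|x_{S_0}|_1^r\le n^{\max\{1,r\}-1}|x_{S_0}|_r^r.$$
For $m<64$ this gives (11) with $V=W$ and $J=\emptyset$. Now assume $m\ge64$, and take $\tau$ and $\mathcal A$ from Lemma 7.

**Step 1: choosing $J$.** Take $m$ disjoint blocks in $W$, each of size $\lfloor|W|/m\rfloor$. Their union $W'$ has $|W'|\ge|W|/2$. Choose $i_l$ uniformly from the $l$-th block, independently, and put $J=\{i_1,\dots,i_m\}$. We claim that with positive probability every $x\in E\mathcal A$ satisfies
$$\#\{i\in J:|x_i|>\tau\}\le\frac m8\quad\Longrightarrow\quad\#\{i\in W':|x_i|>3\tau\}\le\frac{|W'|}2.\tag{12}$$

We use the double-sampling argument of Vapnik and Chervonenkis. Let $\rho$ be the probability that (12) fails for some $x\in E\mathcal A$. For each failing sample, fix such an $x$. Draw an independent second sample $(i_l')$. The number of $l$ with $|x_{i_l'}|>3\tau$ has mean greater than $m/2$. By Hoeffding's inequality, it is at least $3m/8$ with probability at least $1-e^{-m/32}\ge1/2$. So, with probability at least $\rho/2$, some $x\in E\mathcal A$ satisfies
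$$\#\{l:|x_{i_l}|>\tau\}\le m/8,\qquad\#\{l:|x_{i_l'}|>3\tau\}\ge3m/8.\tag{13}$$

Swapping each pair $(i_l,i_l')$ independently with probability $1/2$ does not change the joint distribution of the samples. Fix the samples before the swaps, and let $G$ consist of the corresponding $2m$ rows of $E$. Cover $G\mathcal A$ by at most $e^{m/64}$ cubes of radius $\tau$.

Suppose (13) holds after the swaps. Then, for the centre of some cube, the number of coordinates of modulus greater than $2\tau$ in the second sample exceeds that in the first by at least $m/4$. For a fixed centre, this difference has the form $\sum_l\epsilon_ld_l$, with independent signs $\epsilon_l$ and fixed $|d_l|\le1$. It reaches $m/4$ with probability at most $e^{-m/32}$. Hence $\rho\le2e^{-m/64}<1$. Fix $J$ for which (12) holds.

**Step 2: finite families.** This step and the next follow the Nikishin–Maurey factorization method. Put
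$$Q(x)=|x_{S_0}|_r^r+\frac{|x_J|_r^r}{m\tau^r}.$$
We claim that there is $\Lambda\le C\tau^r|W|$ with the following property. For every finite family $(x^\nu)$ in $X$, some $U\subset W$ with $|U|\ge|W|/8$ satisfies
$$\sum_\nu|x_U^\nu|_r^r\le\Lambda\sum_\nu Q(x^\nu).\tag{14}$$

The zero family is trivial. So by scaling we may assume $\sum_\nu Q(x^\nu)=c_2$, where $c_2\le1$ is a small constant. Put
$$f_i=\Big(\sum_\nu|x_i^\nu|^r\Big)^{1/r},\qquad Z=\sum_\nu\theta_\nu x^\nu\in X.$$
Then $Z_i$ is distributed as $f_i\theta$. By Lemma 7(a), $Z=EZ_{S_0}\in E\mathcal A$ with probability at least $0.9$. By (9), for $c_2$ small,
$$\mathbb E\,\#\{i\in J:|Z_i|>\tau\}\le C\tau^{-r}\sum_{i\in J}f_i^r\le Cc_2m\le m/80.$$
So the hypothesis of (12) holds for $Z$ with probability at least $0.9$. Its conclusion therefore holds with probability at least $0.8$, and
$$\sum_{i\in W'}\mathbb P(f_i|\theta|\le3\tau)\ge0.4\,|W'|.$$

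Choose $C_4$ with $\mathbb P(C_4|\theta|\le3)\le0.1$, and let $U=\{i\in W':f_i\le C_4\tau\}$. Then $|U|\ge0.3|W'|\ge|W|/8$. Moreover, (14) holds with $\Lambda=C_4^r\tau^r|W|/c_2$.

**Step 3: one set for all vectors.** Let $\mathcal U$ be the collection of subsets of $W$ of size at least $|W|/8$. As $(x^\nu)$ ranges over finite families in $X$, the vectors
$$\Big(\sum_\nu\big[\,|x_U^\nu|_r^r-\Lambda Q(x^\nu)\big]\Big)_{U\in\mathcal U}$$
form a convex cone in $\mathbb R^{\mathcal U}$, because families can be scaled and concatenated. By (14), this cone misses the open positive orthant. Separation gives a probability distribution $\pi$ on $\mathcal U$ such that, with $\pi_i=\pi\{U:i\in U\}$,
$$\sum_{i\in W}\pi_i|x_i|^r\le\Lambda Q(x)\qquad(x\in X).$$
Since $\sum_i\pi_i\ge|W|/8$, the set $V=\{i:\pi_i\ge1/16\}$ has size at least $|W|/16$. For $x\in X$,
$$|x_V|_r^r\le16\Lambda Q(x)\le C|W|\,(\tau^r+1/m)\,|x_{S_0\cup J}|_r^r.$$
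Both $\tau^r$ and $1/m$ are at most $C\omega_r(n/m)^r/n$. This proves (11). ∎

### 4.4. Iteration

Put $W_1=[N]$ and $m_j=\max\{1,\lfloor k/(2j^2)\rfloor\}$. At stage $j$, proceed as follows.

* If $|W_j|<m_j$, set $J_j=W_j$ and stop.
* Otherwise apply Lemma 8 to $W_j$ and $m_j$ to get $J_j$ and $V_j$, taking $J_j=\emptyset$ if $m_j=1$. Put $W_{j+1}=W_j\setminus V_j$.

We have $|W_j|\le(15/16)^{j-1}N$, so the process stops. At every stage $|J_j|\le k/(2j^2)$. Therefore $S=S_0\cup\bigcup_jJ_j$ has at most $n+k$ elements.

The function $\omega_r$ is increasing and submultiplicative on $[1,\infty)$, and $n/m_j\le4j^2\lambda$. The sets $V_j$ and the last set $W_j\subset S$ partition $[N]$. Summing (11) gives
$$|x|_r^r\le\Big(1+C\,\frac Nn\,\omega_r(\lambda)^r\sum_{j\ge1}(15/16)^{j-1}\omega_r(4j^2)^r\Big)|x_S|_r^r\le C\,\frac Nn\,\omega_r(\lambda)^r\,|x_S|_r^r.$$
Theorem 2 is proved. ∎

## 5. Sharpness of Theorem 2

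**Proposition 9.** *In each case below there is an $n$-dimensional $X\subset\mathbb R^N$, $N\le Cn$, with the following property. For every $S$ with $|S|\le n+k$, some nonzero $x\in X$ satisfies $|x|_r\ge cK|x_S|_r$.*

*(a) $K=(n/k)^{1/r}$, for $0<r\le2$, all large odd $n$, and $1\le k\le n$.*

*(b) $K=n/k$, for $1\le r\le2$ and $C\sqrt n\le k\le n/2$.*

*Proof.* (a) Take a $3$-regular expander on $n+1$ vertices and orient its edges. Let $X$ be the space of gradients of functions on the vertices. It has dimension $n$.

We may assume that $x\mapsto x_S$ is injective on $X$. Then $S$ contains a spanning tree, and at most $k$ other edges. Since degrees are at most $3$, some edge of the tree splits it into two parts with at least $n/3$ vertices each. Let $x$ be the gradient of the indicator of one part. Expansion gives $|x|_r^r\ge cn$, while $|x_S|_r^r\le k+1$.

(b) Let $G$ be a standard Gaussian $N\times n$ matrix, where $N$ is a large fixed multiple of $n$. With probability at least $3/4$, we have $|Gv|_1\ge cN|v|_2$ for all $v$; this is the Gaussian form of [6]. Hence $|Gv|_r\ge cn^{1/r}|v|_2$.

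Szarek [16] proved the following. For $d\le m/2$, the $d$-th smallest singular value of a standard Gaussian $m\times m$ matrix is at most $Cd/\sqrt m$, with probability at least $1-Ce^{-cd^2}$.

It suffices to treat sets with $|S|=n+k$. Append $k$ independent Gaussian columns to $G_S$, and apply Szarek's theorem with $d=k+1$. The resulting $(k+1)$-dimensional singular subspace of $\mathbb R^{n+k}$ meets $\mathbb R^n\times\{0\}$ nontrivially. So, with probability at least $1-Ce^{-ck^2}$, some $v\in\mathbb R^n$ with $|v|_2=1$ has $|G_Sv|_2\le Ck/\sqrt n$. For this $v$,
$$|G_Sv|_r\le Cn^{1/r}\,k/n.$$
When $k\ge C\sqrt n$, a union bound over the at most $2^N$ sets $S$ shows that this holds for all of them, with probability at least $3/4$. Take $X$ to be the range of a matrix $G$ with both properties. ∎
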